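\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newtheorem{q}[theo]{Question}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dv}{div}
\def\b{\bar}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title{On expanding K\"ahler--Ricci solitons with nonnegative orthogonal bisectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

By the theorem of Mori \cite{Mori} and Siu--Yau \cite{SY}, positive bisectional curvature singles out $\mathbb{CP}^n$ among compact K\"ahler manifolds. Mok \cite{Mok} classified the nonnegative case with the help of the K\"ahler--Ricci flow. It was later understood that only part of the hypothesis is needed. A K\"ahler metric has \emph{nonnegative orthogonal bisectional curvature} if
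\[
R(X,\b X,Y,\b Y)\ge 0\qquad\text{for all $(1,0)$-vectors } X\perp Y .
\]
Chen \cite{Chen} initiated the classification of compact manifolds under this condition, and Gu--Zhang \cite{GZ} completed it; see also Wilking \cite{Wil}. The condition is strictly weaker than nonnegative bisectional curvature. It gives no sign to the Ricci curvature, as $\mathbb{CP}^1\times\mathbb{H}^2$ shows. Ni--Zheng \cite{NZ} found complete metrics on $\mathbb C^2$ which satisfy it strictly and have negative holomorphic sectional curvature somewhere.

For the self-similar solutions of the flow, one expects the two conditions to agree. Li--Ni \cite{LN} proved this for complete ancient solutions, and hence for shrinking and steady gradient solitons, with no curvature bound. Their argument needs an infinite past. Along the flow the negative part of the curvature is bounded by $C/t$, where $t$ is the elapsed time, and one lets $t\to\infty$. An expanding soliton exists only for $t>0$, and the bound $C/t$ is invariant under its scaling, so nothing is gained. The results known to us which transfer a curvature sign to an expander assume that it is asymptotic to a smooth cone; see Deruelle \cite{Der}, Conlon--Deruelle \cite{CD} and, for half nonnegative isotropic curvature in real dimension four, Cao--Xie \cite{CX}.

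In this paper we settle the expanding case, with no assumption on the size of the curvature or on the geometry at infinity. By an \emph{expander} we mean a complete connected K\"ahler manifold $(M,g)$ of complex dimension $n\ge2$, together with a smooth function $f$ such that
\begin{equation}\label{soliton}
\nabla^2 f=\Ric+g .
\end{equation}
We write $S=\sum_i R_{i\b i}$, and we normalize $f$ by $S+\frac12|\nabla f|^2=f$.

We begin with two a priori estimates.

\begin{theo}\label{th:ricci}
On an expander with nonnegative orthogonal bisectional curvature, $\nabla^2f\ge\delta g$ with $\delta=1/(512n)$. In particular $f$ is proper, it has exactly one critical point $o$, and $M$ is diffeomorphic to $\mathbb R^{2n}$.
\end{theo}

\begin{theo}\label{th:scalar}
On such an expander, $0\le S\le S(o)+1$. The curvature tensor and its covariant derivative are bounded.
\end{theo}

\begin{rem}
The differential inequality for the lowest Ricci eigenvalue behind Theorem \ref{th:ricci} is that of Chen \cite[Theorem 1.2]{Chen}. By itself it gives $\nabla^2f\ge0$. We couple it with the scalar curvature to obtain uniform convexity.
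\end{rem}

The next result says that the negative part of the bisectional curvature is small at infinity. Put
\[
\ell(x)=\max\Big\{0,\ -\min_{|X|=|Y|=1}R_x(X,\b X,Y,\b Y)\Big\}.
\]

\begin{theo}\label{th:decay}
On such an expander the following hold, where $f_0=f(o)=S(o)$.
\begin{enumerate}
\item There is $c_0>0$ such that, for all $s>f_0$,
\[
\Vol\{f\le s\}=c_0(s-f_0)^n,\qquad \int_{\{f\le s\}}S\le nc_0f_0\,(s-f_0)^{n-1}.
\]
\item $\ell\le C(1+f)^{-1/2}$, and $\int_M\ell\,(1+f)^{-\alpha}<\infty$ for every $\alpha>n-\frac54$.
\end{enumerate}
\end{theo}

A curvature term of the natural size $1/f$ is integrable against $(1+f)^{-\alpha}$ only when $\alpha>n-1$. Thus $\ell$ is, on average, of lower order. This leads to the following question.

\begin{q}
Must $\ell$ vanish identically?
\end{q}

Our main theorem gives the answer.

\begin{theo}\label{th:main}
Every complete expanding gradient K\"ahler--Ricci soliton of complex dimension $n\ge2$ with nonnegative orthogonal bisectional curvature has nonnegative bisectional curvature.
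\end{theo}

The restriction $n\ge 2$ is necessary. For $n=1$ the hypothesis is empty, and the hyperbolic plane is an expander.

Chau--Tam \cite{CT} proved that a complete expanding gradient K\"ahler--Ricci soliton with nonnegative Ricci curvature is biholomorphic to $\mathbb C^n$. By Theorems \ref{th:ricci} and \ref{th:scalar}, $f-f_0$ is comparable to the squared distance from $o$. So Theorems \ref{th:decay} and \ref{th:main} give the next statement.

\begin{cor}
An expander with nonnegative orthogonal bisectional curvature is biholomorphic to $\mathbb C^n$. It has bounded curvature and Euclidean volume growth.
\end{cor}

Together with the theorem of Li--Ni quoted above, we obtain a statement for all three types of solitons.

\begin{cor}
On a complete gradient K\"ahler--Ricci soliton of complex dimension $n\ge2$, whether shrinking, steady or expanding, the orthogonal bisectional curvature is nonnegative if and only if the bisectional curvature is nonnegative.
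\end{cor}

The proof of Theorem \ref{th:main} replaces the infinite past by spatial infinity. There $\nabla f$ is almost a null direction of the curvature, as in Hamilton's dimension reduction. A null direction removes the orthogonality constraint, because any two vectors can be made orthogonal by adding multiples of it. We do not know that the curvature decays, so this information is carried inward by an integral estimate rather than by a pointwise barrier. The differential inequality which we integrate is modelled on that of Bamler--Cabezas-Rivas--Wilking \cite{BCW}. Its quadratic error is harmless only for small solutions. We keep the solution small by a continuity method, adding to the curvature a term of the kind used in \cite{Wil, BCW, LN}.

The argument uses the soliton equation throughout. It does not decide whether a general complete noncompact K\"ahler manifold with positive orthogonal bisectional curvature is $\mathbb C^n$.

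\section{The maximum principle on an expander}

From now on $(M,g,f)$ is an expander with nonnegative orthogonal bisectional curvature. Components refer to unitary frames. We write $\la X,Y\ra=g(X,\b Y)$ and
\[
B(X,Y)=R(X,\b X,Y,\b Y),\qquad H(X)=B(X,X),\qquad |\Ric|^2=\sum_{i,j}|R_{i\b j}|^2 .
\]
Let $\Delta$ be one half of the Laplace--Beltrami operator. Let $\nabla f=Z+\b Z$ be the Riemannian gradient, with $Z$ of type $(1,0)$, so that $|Z|^2=\frac12|\nabla f|^2$. Set
\[
L=\Delta+\tfrac12\nabla_{\nabla f}.
\]
By \eqref{soliton}, $Z$ is holomorphic and $J\nabla f$ is a holomorphic Killing field. We use the standard soliton identities
\begin{gather}
\nabla_{\b l}R_{k\b j}=-R_{k\b l i\b j}Z^i,\qquad \Delta f=S+n,\qquad S+|Z|^2=f,\label{id1}\\
LR_{i\b jk\b l}=-R_{i\b jk\b l}-Q(R)_{i\b jk\b l},\label{id2}\\
LR_{i\b j}=-R_{i\b j}-R_{i\b jp\b q}R_{q\b p},\qquad LS=-S-|\Ric|^2,\label{id3}
\end{gather}
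where
\[
Q(R)_{i\b jk\b l}=R_{i\b jp\b q}R_{q\b pk\b l}-R_{i\b pk\b q}R_{p\b jq\b l}+R_{i\b lp\b q}R_{q\b pk\b j}.
\]
A differential inequality for a maximum over unit vectors is meant in the barrier sense. The barrier is obtained by extending the maximizing vectors by parallel transport along radial geodesics, so that their covariant derivatives and Laplacians vanish at the given point.

\begin{lem}\label{lem:alg}
At each point of $M$ the following hold, with $C=C(n)$.
\begin{enumerate}
\item $H(X)\le\Ric(X,\b X)$ for unit $X$, and $H(X)+H(Y)\ge0$ for orthonormal $X,Y$.
\item $S\ge0$ and $|\Rm|\le C|\Ric|$.
\item $\ell\le C\,|R(\nu,\cdot,\cdot,\cdot)|$ for every unit $(1,0)$-vector $\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
The difference $\Ric(X,\b X)-H(X)$ is a sum of orthogonal bisectional curvatures. The average over $\theta$ of $B(X+e^{i\theta}Y,X-e^{i\theta}Y)\ge0$ is $H(X)+H(Y)$. This proves (1).

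Since $n\ge2$, it follows that $S\ge\sum_iH(e_i)\ge0$ and that $|H|\le|\Ric|$ on unit vectors. The function $H$ determines the curvature tensor, so (2) follows.

For (3), let $X,Y$ be unit vectors and let $X',Y'$ be their projections to $\nu^\perp$. Choose $p,q\in\mathbb C$ with $|p|,|q|\le1$ and $p\b q=-\la X',Y'\ra$. Then $X'+p\nu\perp Y'+q\nu$. These two vectors differ from $X$ and $Y$ by bounded multiples of $\nu$. Hence
\[
B(X,Y)\ge B(X'+p\nu,Y'+q\nu)-C|R(\nu,\cdot,\cdot,\cdot)|\ge -C|R(\nu,\cdot,\cdot,\cdot)|.\qedhere
\]
\end{proof}

In particular $0\le|Z|^2\le f$.

\subsection{On the Ricci curvature}

\begin{proof}[Proof of Theorem \ref{th:ricci}]
Diagonalize the Ricci tensor at a point, with eigenvalues $\lambda_1\le\dots\le\lambda_n$. Since $\lambda_1=\sum_jR_{1\b1j\b j}$, we have
\[
R_{1\b1p\b q}R_{q\b p}=\lambda_1^2+\sum_{j\ge2}R_{1\b1j\b j}(\lambda_j-\lambda_1)\ge\lambda_1^2 .
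\]
So $\mu=-\lambda_1$ satisfies $L\mu\ge\mu^2-\mu$ by \eqref{id3}. Put
\[
P=\tfrac18+S,\qquad v=\mu+\frac1{32P},
\]
so that $\mu<v\le\mu+\frac14$. By \eqref{id3}, $L(P^{-1})\ge(S+|\Ric|^2)P^{-2}$. Therefore
\[
Lv\ge(\mu-1)^2+(v-1)+\frac{|\Ric|^2-\frac18}{32P^2}.
\]
Suppose that $v>1-\delta$ at a point. There $|\Ric|\ge\mu>\frac12$. Hence $|\Ric|^2-\frac18\ge\frac12|\Ric|^2$ and $P\le2\sqrt n\,|\Ric|$, and the last fraction is at least $1/(256n)=2\delta$. Thus, for some $c=c(n)>0$,
\begin{equation}\label{veq}
Lv\ge(\mu-1)^2+\delta\ge cv^2\qquad\text{wherever } v>1-\delta .
\end{equation}

Let $r$ be the distance from a fixed point. Along a minimizing geodesic, the Riccati equation and \eqref{soliton} give
\[
\partial_r(2Lr)\le(\nabla^2f-\Ric)(\partial_r,\partial_r)=1 .
\]
So $Lr\le C(1+r)$ for $r\ge1$. At cut points this holds in the barrier sense, by Calabi's trick. Fix a smooth nonincreasing function $\zeta$ with $\zeta=1$ on $(-\infty,1]$, $\zeta=0$ on $[2,\infty)$ and $\zeta'^2\le C\zeta$. For $A\ge1$ let $\eta=\zeta(A^{-1}\log(1+r))$. Then
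\[
L\eta\ge-C/A,\qquad |\nabla\eta|^2\le C\eta/A,
\]
with $C$ independent of $A$.

If $v>1-\delta$ somewhere, then for large $A$ the maximum of $\eta v$ exceeds $1-\delta$. At a maximum point \eqref{veq} applies, and $\eta\nabla v=-v\nabla\eta$. Hence
\[
0\ge L(\eta v)\ge c\,\eta v^2-Cv/A .
\]
This gives $\eta v\le C/(cA)$, which is false for large $A$. So $\mu<v\le1-\delta$ on $M$, and $\nabla^2f\ge\delta g$. The remaining assertions hold for any uniformly convex function on a complete manifold.
\end{proof}

\subsection{On the scalar curvature}

\begin{proof}[Proof of Theorem \ref{th:scalar}]
On $M\setminus\{o\}$ put $\nu=Z/|Z|$ and $y=\Ric(\nu,\b\nu)$. Write $D=\nabla_{\nabla f}$, and regard $\Ric$ also as an endomorphism. From \eqref{soliton} and \eqref{id1},
\[
Df=2|Z|^2,\qquad DZ=Z+\Ric Z,\qquad (D\Ric)(Z,\b Z)=-2|Z|^4H(\nu).
\]
It follows that $D|Z|^2=2|Z|^2(1+y)$, that $DS=-2|Z|^2y$, and that
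\[
Dy=-2|Z|^2H(\nu)+2\big(|\Ric\nu|^2-y^2\big)\ge-2|Z|^2y .
\]
The last step uses Lemma \ref{lem:alg}(1).

By Theorem \ref{th:ricci}, every point other than $o$ lies on an integral curve of $\nabla f$ which tends to $o$ in the backward direction. Use $f$ as the parameter on this curve. Then
\[
\frac{d}{df}(e^fy)\ge0,\qquad \frac{dS}{df}=-y .
\]
Since $y\ge-1$ everywhere, the first inequality gives $y\ge-e^{f_0-f}$. The second relation then gives $S\le S(o)+1$.

Now $\Ric\ge-g$ and $S$ is bounded, so $\Ric$ is bounded. By Lemma \ref{lem:alg}(2), $\Rm$ is bounded. The field $\nabla f$ grows at most linearly and is therefore complete. Let $\phi_t$ be generated by $-\nabla f/(2t)$, with $\phi_1=\mathrm{id}$. Then $t\,\phi_t^*g$ is a complete solution of $\partial_tg=-\Ric$, with bounded curvature for $\frac12\le t\le1$. Shi's estimate \cite{Shi} bounds $\nabla\Rm$ at $t=1$.
\end{proof}

\subsection{On the bisectional curvature}

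We need a form of Mok's null vector lemma \cite{Mok} (see also \cite[Lemma 2.1]{Chen}) which allows an extra term. The reason why this term costs nothing was explained by Wilking \cite{Wil}. We include a direct proof.

\begin{lem}\label{lem:null}
Let $K$ be an algebraic K\"ahler curvature tensor on $\mathbb C^n$ and let $b\ge0$. Suppose that
\[
K(X,\b X,Y,\b Y)+b|\la X,Y\ra|^2\ge0\qquad\text{for all }X,Y .
\]
If equality holds for a pair of unit vectors $X,Y$, then $Q(K)(X,\b X,Y,\b Y)\ge b^2|\la X,Y\ra|^2$.
\end{lem}

\begin{proof}
Define a Hermitian form on $n\times n$ matrices by
\[
\mathcal K(v,w)=\sum K_{i\b jk\b l}\,v^{ij}\,\overline{w^{lk}}+b\,\tr v\,\overline{\tr w}.
\]
The hypothesis says that $\mathcal K(v,v)\ge0$ for $v$ of rank one, with equality at $v=XY^*$. The first variation in the direction $XX^*$ gives $K(X,\b Y,X,\b X)=-b\la X,Y\ra$. Hence
\begin{equation}\label{first}
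\sum_{p,q}|K(X,\b Y,e_p,\b e_q)|^2\ge b^2|\la X,Y\ra|^2 .
\end{equation}

Next take the Laplacian in $t\in\mathbb C$, at $t=0$, along the holomorphic curve $(X+tx)(Y+\b ty)^*$. We find that $\mathcal K$ is nonnegative on the span of the matrices $u_p=e_pY^*$ and $u'_p=Xe_p^*$. Their inner products are
\begin{align*}
A_{pq}=\mathcal K(u_p,u_q)&=K(e_p,\b e_q,Y,\b Y)+b\,\overline{Y^p}\,Y^q,\\
A'_{pq}=\mathcal K(u'_p,u'_q)&=K(X,\b X,e_q,\b e_p)+b\,X^p\,\overline{X^q},\\
N_{pq}=\mathcal K(u_p,u'_q)&=K(e_p,\b Y,e_q,\b X)+b\,\overline{Y^p}\,\overline{X^q}.
\end{align*}
The Gram matrices of the families $(u,u')$ and $(u',-u)$ are both nonnegative, so the sum of the products of their corresponding entries is nonnegative. This reads
\[
\sum_{p,q}A_{pq}A'_{pq}\ge\sum_{p,q}N_{pq}\overline{N_{qp}} .
\]
On each side, the terms containing $b$ add up to $2bK(X,\b X,Y,\b Y)+b^2|\la X,Y\ra|^2$. Cancelling them leaves
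\[
\sum_{p,q}K(X,\b X,e_q,\b e_p)K(e_p,\b e_q,Y,\b Y)\ge\sum_{p,q}|K(X,\b e_p,Y,\b e_q)|^2 .
\]
Adding \eqref{first} proves the lemma.
\end{proof}

For $\sigma\ge0$ let $b_\sigma=\sigma e^{-f}$. Let $a_\sigma(x)$ be the least number $a\ge0$ such that, at $x$,
\begin{equation}\label{defa}
B(X,Y)+a\big(|X|^2|Y|^2+|\la X,Y\ra|^2\big)+b_\sigma|\la X,Y\ra|^2\ge0\qquad\text{for all }X,Y .
\end{equation}
With $\tau=|\la X,Y\ra|$, this means
\[
a_\sigma=\max\Big\{0,\ \max_{|X|=|Y|=1}\ -\frac{B(X,Y)+b_\sigma\tau^2}{1+\tau^2}\Big\}.
\]
Put $\mu_+=\max\{0,-\lambda_1\}$. By Theorem \ref{th:ricci} and the definition of $\ell$,
\begin{equation}\label{muplus}
\mu_+\le\min\{1,\,n\ell\}.
\end{equation}

\begin{prop}\label{prop:a}
For every $\sigma\ge0$, the function $a=a_\sigma$ is locally Lipschitz and satisfies
\begin{equation}\label{aeq}
La\ge-\big(1+S+(n-2)\mu_++C_na\big)\,a,\qquad C_n=n^2+n-3,
\end{equation}
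in the sense of distributions.
\end{prop}

The point is that the coefficient of $S$ is exactly $1$ and that $C_n$ does not depend on $\sigma$.

\begin{proof}
Locally, $a$ is the supremum of a family of functions which is bounded in $C^2$. So $a$ is semiconvex. It is twice differentiable almost everywhere, and the singular part of its Hessian is nonnegative. It therefore suffices to prove \eqref{aeq} in the barrier sense at each point. Where $a=0$, the zero function is a barrier.

Fix a point with $a>0$. Write $b=b_\sigma$, and let $X,Y$ be unit vectors giving equality in \eqref{defa}. After changing a phase, $\la X,Y\ra=\tau\ge0$. Extend $X,Y$ by radial parallel transport, and use the lower barrier $\underline a=-(B(X,Y)+b\tau^2)/(1+\tau^2)$. By \eqref{id1}, $Lb=-(S+n)b\le-b$. So \eqref{id2} gives
\begin{equation}\label{barrier}
(1+\tau^2)\,L\underline a\ge-(1+\tau^2)\,a+Q(R)(X,\b X,Y,\b Y).
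\end{equation}

As in \cite[Section 2]{Chen}, we shift the curvature by $I_{i\b jk\b l}=g_{i\b j}g_{k\b l}+g_{i\b l}g_{k\b j}$. Expanding the three terms of $Q$ gives
\begin{gather*}
Q(R+aI)=Q(R)+aE+(n+1)a^2I,\\
E_{i\b jk\b l}=R_{i\b j}g_{k\b l}+R_{k\b l}g_{i\b j}+R_{i\b l}g_{k\b j}+R_{k\b j}g_{i\b l}.
\end{gather*}
Lemma \ref{lem:null}, applied to $K=R+aI$, yields
\begin{equation}\label{Qbound}
Q(R)(X,\b X,Y,\b Y)\ge b^2\tau^2-a\,E(X,\b X,Y,\b Y)-(n+1)(1+\tau^2)a^2 .
\end{equation}

It remains to estimate $E$. Choose a unitary frame in which
\[
X=ce_1+se_2,\qquad Y=ce_1-se_2,\qquad c=\sqrt{\tfrac{1+\tau}2},\quad s=\sqrt{\tfrac{1-\tau}2}.
\]
Write $\rho_k=R_{k\b k}$, $H_k=R_{k\b kk\b k}$ and $\rho'=\sum_{k\ge3}\rho_k$. Then
\begin{equation}\label{Eform}
E(X,\b X,Y,\b Y)=(1+\tau^2)(S-\rho')+2\tau(\rho_1-\rho_2).
\end{equation}
Taking both vectors in \eqref{defa} equal to $e_k$ shows that $h_k:=H_k+2a+b\ge0$ for all $k$.

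We claim that $H_1\le H_2$. For arbitrary $c,s\ge0$, the left side of \eqref{defa} at the pair $ce_1\pm se_2$ equals
\[
h_1c^4+h_2s^4-2\kappa\,c^2s^2,\qquad \kappa=b+\operatorname{Re}R_{1\b21\b2}.
\]
This expression is nonnegative, and it vanishes at our values $c\ge s$. If $s=0$, then $h_1=0\le h_2$. If $s>0$, its two partial derivatives vanish there, so $h_1c^4=\kappa c^2s^2=h_2s^4$ and again $h_1\le h_2$. This proves the claim.

The orthogonal bisectional curvature is nonnegative, so $\rho_k\ge R_{1\b1k\b k}+H_k$ for $k\ge3$. Together with the claim, this gives
\[
\rho_1-\rho_2=H_1-H_2+\sum_{k\ge3}(R_{1\b1k\b k}-R_{2\b2k\b k})\le\sum_{k\ge3}R_{1\b1k\b k}\le\rho'+(n-2)(2a+b).
\]
Insert this in \eqref{Eform} and use $-\rho'\le(n-2)\mu_+$:
\begin{align*}
E(X,\b X,Y,\b Y)&\le(1+\tau^2)S-(1-\tau)^2\rho'+2(n-2)\tau(2a+b)\\
&\le(1+\tau^2)\big(S+(n-2)\mu_+\big)+4(n-2)a+2(n-2)\tau b .
\end{align*}
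Finally, $b^2\tau^2-2(n-2)a\tau b\ge-(n-2)^2a^2$, and $(n-2)^2+4(n-2)+n+1=C_n$. So \eqref{Qbound} becomes
\[
Q(R)(X,\b X,Y,\b Y)\ge-(1+\tau^2)\big(S+(n-2)\mu_++C_na\big)a .
\]
With \eqref{barrier}, this proves \eqref{aeq}.
\end{proof}

\section{Proof of Theorem \ref{th:decay}}

We first record how to integrate inequalities for $L$. The formal adjoint of $L$ with respect to the Riemannian measure is $L^*w=\Delta w-\frac12\dv(w\nabla f)$. On functions of $f$ it acts by
\begin{equation}\label{adjoint}
L^*\varphi(f)=\varphi''|Z|^2+\varphi'\,(S+n-|Z|^2)-\varphi\,(S+n).
\end{equation}

\begin{lem}\label{lem:parts}
Let $\psi=(A+f)^{-\alpha}$, with $A\ge1$ and $\alpha>0$. Let $w\ge0$ and $G$ be continuous, with $Lw\ge G$ in the sense of distributions. If $w\psi$ and $\min\{G,0\}\,\psi$ are integrable, then
\[
\int_MG\psi\le\int_Mw\,L^*\psi .
\]
Moreover $|L^*\psi|\le C\psi$.
\end{lem}

\begin{proof}
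Test the inequality with $\psi_s=\zeta(f/s)\,\psi$, where $s\ge1$ and $\zeta$ is the cutoff function used above. This has compact support because $f$ is proper. Since $|Z|^2\le f$ and $S$ is bounded, \eqref{adjoint} gives $|L^*\psi_s|\le C\psi$, with $C$ independent of $s$. Let $s\to\infty$, using monotone and dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:decay}]
We proceed in three steps. Put $F=1+f$.

\medskip
{\bf Step 1: the volume and the total scalar curvature.} The volume formula is a case of the Duistermaat--Heckman theorem \cite{DH}, and it has a short direct proof here. Let $\omega=g(J\cdot,\cdot)$ and $\xi=J\nabla f$, so that $\iota_\xi\omega=-df$. The Killing field $\xi$ vanishes at $o$. Hence its flow has compact closure in the group of holomorphic isometries.

Since $M$ is contractible, $\omega=d\theta$. After averaging, $\theta$ is invariant under the flow of $\xi$. Cartan's formula gives $d(\theta(\xi))=df$, so $\theta(\xi)=f-f_0$. Define a vector field $W$ by $\iota_W\omega=\theta$. Then
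\[
\dv W=n,\qquad Wf=\omega(W,\xi)=f-f_0 .
\]
Let $V(s)=\Vol\{f\le s\}$. The divergence theorem and the coarea formula give $nV=(s-f_0)V'$. Thus $V=c_0(s-f_0)^n$.

Integrating $\Delta f=S+n$, we obtain
\[
\int_{\{f\le s\}}S+nV(s)=\int_{\{f=s\}}\frac{|Z|^2}{|\nabla f|}\le sV'(s)=nV(s)+f_0V'(s).
\]
This proves part (1). Summing over dyadic ranges of $f$, we conclude that
\begin{equation}\label{finite}
\int_MF^{-\gamma}<\infty\quad(\gamma>n),\qquad\qquad\int_MS\,F^{-\gamma}<\infty\quad(\gamma>n-1).
\end{equation}

\medskip
{\bf Step 2: the almost null direction.} By \eqref{id1}, $|R(Z,\cdot,\cdot,\cdot)|\le C|\nabla\Ric|$. Outside a compact set we have $|Z|^2=f-S\ge F/2$. So Lemma \ref{lem:alg}(3), with $\nu=Z/|Z|$, gives
\begin{equation}\label{ellgrad}
\ell\le C\,|\nabla\Ric|\,F^{-1/2}\qquad\text{outside a compact set.}
\end{equation}
By Theorem \ref{th:scalar}, $\ell\le CF^{-1/2}$ on $M$.

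\medskip
{\bf Step 3: the integral estimate.} Suppose that $\int_M|\Ric|\,F^{-\gamma}<\infty$ for some $\gamma>0$. Let $h=|\Ric|^2$, and let $|\nabla\Ric|^2$ be the sum of $|\nabla_e\Ric|^2$ over a real orthonormal frame. The curvature is bounded, so \eqref{id3} gives
\[
Lh\ge|\nabla\Ric|^2-Ch,\qquad |\nabla h|^2\le4h\,|\nabla\Ric|^2 .
\]
For $\epsilon>0$ put $w=(\epsilon+h)^{3/4}-\epsilon^{3/4}$. Then $0\le w\le h^{3/4}\le C|\Ric|$, and
\begin{align*}
Lw&=\tfrac34(\epsilon+h)^{-1/4}\Big(Lh-\frac{|\nabla h|^2}{8(\epsilon+h)}\Big)\\
&\ge\tfrac38(\epsilon+h)^{-1/4}|\nabla\Ric|^2-C|\Ric| ,
\end{align*}
with $C$ independent of $\epsilon$. Apply Lemma \ref{lem:parts} with $\psi=F^{-\gamma}$, and let $\epsilon\to0$. We get
\[
\int_{\{\Ric\ne0\}}|\nabla\Ric|^2\,|\Ric|^{-1/2}F^{-\gamma}<\infty .
\]
Also $\nabla\Ric=0$ almost everywhere on $\{\Ric=0\}$.

Let $\gamma'>n$, and define $\alpha$ by $\alpha+\frac12=\frac34\gamma+\frac14\gamma'$. H\"older's inequality gives
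\[
\int_M|\nabla\Ric|\,F^{-\alpha-\frac12}\le
\Big(\int_{\{\Ric\ne0\}}\frac{|\nabla\Ric|^2}{|\Ric|^{1/2}}F^{-\gamma}\Big)^{\frac12}
\Big(\int_M|\Ric|\,F^{-\gamma}\Big)^{\frac14}
\Big(\int_MF^{-\gamma'}\Big)^{\frac14},
\]
and the right side is finite. In view of \eqref{ellgrad}, we have shown that
\begin{equation}\label{boot}
\int_M|\Ric|\,F^{-\gamma}<\infty\quad\Longrightarrow\quad\int_M\ell\,F^{-\alpha}<\infty\ \text{ for all }\alpha>\tfrac34\gamma+\tfrac{n-2}4 .
\end{equation}

Let $\alpha_0\in[-\infty,n]$ be the infimum of those $\alpha$ for which $\ell F^{-\alpha}$ is integrable. Since $\Ric\ge-n\ell\,g$, we have $|\Ric|\le C(S+\ell)$. By \eqref{finite}, the hypothesis of \eqref{boot} holds for every $\gamma>\max\{\alpha_0,n-1\}$. Hence
\[
\alpha_0\le\tfrac34\max\{\alpha_0,n-1\}+\tfrac{n-2}4 .
\]
If $\alpha_0>n-1$, this gives $\alpha_0\le n-2$, which is absurd. So the maximum equals $n-1$, and $\alpha_0\le n-\frac54$.
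\end{proof}

\section{Proof of Theorem \ref{th:main}}

We first show that $a_\sigma$ cannot be small without being zero.

\begin{lem}\label{lem:gap}
If $\sup_Ma_\sigma\le\epsilon_n:=1/(32C_n)$, then $a_\sigma\equiv0$.
\end{lem}

\begin{proof}
Write $a=a_\sigma$ and $U=1+S+(n-2)\mu_++C_na$. The function $U$ is bounded. Let $\alpha=n-\frac98$. By \eqref{muplus} and Theorem \ref{th:decay}, there is $s_0>0$ such that $(n-2)\mu_+\le\frac1{32}$ on $\{f\ge s_0\}$. Choose $A\ge1$ so large that
\[
\frac{\alpha(\alpha+1)}A\le\frac1{32},\qquad\frac{\alpha s_0}A\le\frac12,
\]
and put $\psi=(A+f)^{-\alpha}$. From \eqref{adjoint} and $|Z|^2\le f$,
\[
\frac{L^*\psi}\psi\le\frac{\alpha(\alpha+1)}A+\frac{\alpha f}{A+f}-(S+n).
\]
The scalar curvature cancels when we add $U$, and we obtain
\[
\frac{L^*\psi}\psi+U\le\frac1{16}+\frac{\alpha f}{A+f}+(n-2)\mu_+-(n-1).
\]
On $\{f\ge s_0\}$ the right side is at most $\frac1{16}+\alpha+\frac1{32}-(n-1)=-\frac1{32}$. On $\{f\le s_0\}$ we use $\mu_+\le1$, and the right side is at most $\frac1{16}+\frac12-1$. Thus $L^*\psi+U\psi\le-\psi/32$ on $M$.

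We have $0\le a\le\ell$ and $\alpha>n-\frac54$. So $a\psi$ is integrable by Theorem \ref{th:decay}. Proposition \ref{prop:a} and Lemma \ref{lem:parts} now give
\[
0\le\int_Ma\,(L^*\psi+U\psi)\le-\frac1{32}\int_Ma\psi .
\]
Hence $a\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We decrease $\sigma$ from a large value to $0$.

Let $X,Y$ be unit vectors and $\tau=|\la X,Y\ra|$. The projection of $Y$ to $X^\perp$ is at distance $\tau$ from $Y$. The curvature is bounded and the orthogonal bisectional curvature is nonnegative, so $B(X,Y)\ge-C\tau$. For $\sigma>0$ it follows that
\[
-B(X,Y)-b_\sigma\tau^2\le C\tau-b_\sigma\tau^2\le\frac{C^2}{4b_\sigma}.
\]
Therefore
\[
a_\sigma\le\min\Big\{\ell,\ \frac{C^2e^f}{4\sigma}\Big\}.
\]
Since $\ell\to0$ at infinity, $\sup_Ma_\sigma\le\epsilon_n$ when $\sigma$ is large. By Lemma \ref{lem:gap}, $a_\sigma\equiv0$ for such $\sigma$.

Because $f\ge0$, the definition of $a_\sigma$ gives $|a_\sigma-a_{\sigma'}|\le|\sigma-\sigma'|$. So if $a_\sigma\equiv0$, Lemma \ref{lem:gap} shows that $a_{\sigma'}\equiv0$ for every $\sigma'\ge0$ with $|\sigma-\sigma'|\le\epsilon_n$. After finitely many steps we reach $a_0\equiv0$. By \eqref{defa}, this says that $B(X,Y)\ge0$ for all $X$ and $Y$.
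\end{proof}

\section{Future problems}

We close with some questions which our method leaves open.
\begin{enumerate}
\item Does Theorem \ref{th:main} hold for expanding solitons which are not gradient, or for expanding breathers? The almost null direction used in Step 2 is then missing.
\item Theorem \ref{th:scalar} uses the orthogonal Ricci curvature $\Ric(X,\b X)-H(X)$ in an essential way. Must an expander be biholomorphic to $\mathbb C^n$ if only this quantity is nonnegative?
\item Is a complete noncompact K\"ahler manifold of dimension $n\ge2$ with positive orthogonal bisectional curvature biholomorphic to $\mathbb C^n$? For positive bisectional curvature this is Yau's uniformization conjecture, for which a proof is given in \cite{OAI}.
\item Is every complete expanding gradient Ricci soliton with nonnegative isotropic curvature diffeomorphic to Euclidean space?
\end{enumerate}

\end{document}
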